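\documentclass[10pt]{amsart}

\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gl{\mathfrak{l}}
\newcommand\gn{\mathfrak{n}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gu{\mathfrak{u}}
\newcommand\bbc{\mathbb{C}}
\newcommand\cd{\mathscr{D}}
\newcommand\ce{\mathscr{E}}
\newcommand\cf{\mathscr{F}}
\newcommand\ch{\mathscr{H}}
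\newcommand\cy{\mathscr{Y}}

\begin{document}

\title[Rigidity of quotients of symmetric spaces]{The uniqueness of the
presentation of a quotient of a compact symmetric space of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a rigidity theorem of Mostow type for quotients $S/U$, where
$S$ is a simply connected irreducible compact symmetric space of rank at
least three and $U$ is a compact connected group of isometries. Namely,
every isometry between two such quotients lifts to an isometry of the
symmetric spaces which conjugates the groups, provided both actions are
\emph{thick}. This non-degeneracy condition holds for all tori, for all
groups with $\dim U\le\operatorname{rank}S-6$, and for many groups of
dimension comparable to that of $S$. In particular, the full isometry
group of a thick quotient is $N(U)/U$. Finally, we classify thick
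biquotients of simple Lie groups up to isometry, and we show that the
metric determines their pair of canonical connections.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Since the work of \'Elie Cartan it is known that the metric of an
irreducible symmetric space determines the symmetric pair from which it
was built. Many other Riemannian spaces are built from Lie groups, and
for each of them one wants to know whether the metric remembers the
construction, and whether it has isometries other than the visible ones.

For naturally reductive spaces these questions were answered by Olmos
and Reggiani \cite{OR12,OR13}. They showed that an irreducible one has a
unique canonical connection, apart from some symmetric spaces, and they
computed the connected isometry group in the compact case. This extended
results of Onishchik \cite{On}, Shankar \cite{Sh} and Reggiani
\cite{Re}. Their proofs rest on the skew-torsion holonomy theorem, which
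applies because the curvature is parallel for a canonical connection.

A normal homogeneous space is the simplest example of a quotient $S/U$
of a compact symmetric space by a group of isometries. Other examples
are the biquotients, a main source of manifolds of non-negative
curvature. A general quotient is inhomogeneous, so the holonomy argument
is not available, and much less is known. Grove, Shankar and Ziller
\cite{GSZ} computed connected isometry groups of Eschenburg and Bazaikin
spaces. When $S$ is a sphere, Mendes \cite{Me} proved that the identity
component of $\Iso(S/U)$ lifts to $S$. The other components need not
lift, and quite different actions on spheres can have isometric
quotients \cite{GL14}.

In this article we show that in higher rank the metric of $S/U$
determines both $S$ and $U$, and that all isometries lift
(Theorem~\ref{main}). We assume that the rank is at least three and that
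the actions are thick, in the sense of Definition~\ref{thick}. They need
not be free. Proposition~\ref{criterion} gives numerical conditions for
thickness, and the one for simple Lie groups is asymptotically optimal
(Remark~\ref{sharp}).

The plan is modelled on Mostow's proof of strong rigidity in higher rank
\cite{Mo}, with a complex flag manifold $X$ in the place of the boundary
at infinity. We first recover from the metric the algebra of invariant
representative functions, using the complexification of the quotient as
in Aguilar \cite{Ag}. The highest frequencies of these functions along
geodesics give the contraction of this algebra, in the sense of Popov
\cite{Po}. This yields the quotient of $X$ by $U^\bbc$, together with
the traces of the fibrations of $X$ over the smaller flag manifolds. As
in Tits' theory of buildings, $X$ can be rebuilt from its residues of
rank two, and a theorem of Tanaka and Yamaguchi then produces the lift.

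In Section~\ref{sec:3} we apply the result to isometry groups and to the
canonical connections of biquotients.

\subsection{Thick actions}

Throughout, $S=G/K$ is a simply connected irreducible compact symmetric
space of rank $r\ge3$. It may be a simple Lie group. The group $G$ is
the universal cover of $\Iso(S)^o$, we put $o=eK$, and
$\gg=\gk\oplus\gp$ carries the multiple of the Killing form which
induces the metric.

Fix a maximal abelian subspace $\ga\subset\gp$, with Weyl group $W$,
simple restricted roots $\alpha_1,\dots,\alpha_r$ and closed chamber
$C$. For $I\subset\{1,\dots,r\}$ consider the face
$$C_I=\{a\in C:\alpha_i(a)=0\text{ if and only if }i\in I\}.$$
Its elements have a common centralizer $L_I$ in $G$, which is connected.
We write $L=L_\emptyset=\exp(\ga)K_0$, where $K_0=K\cap L$.

Let $U$ be a closed connected subgroup of $G$ and let $\pi:S\to M=S/U$
be the projection, where $M$ has the distance between orbits as metric.
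Every geodesic of $S$ has the form $t\mapsto g\exp(ta)o$ with $a\in C$,
and is generated by the infinitesimal transvection $x=\Ad(g)a$. It is
horizontal, that is, perpendicular to the orbits, if and only if
$x\perp\gu$.

\begin{defi}\label{thick}
An element $x\in\gg$ is \emph{free} if $x\perp\gu$ and no non-zero
element of $\gu$ commutes with $x$. The action of $U$ is \emph{thick} if
$\Ad(G)C_I$ contains a free element for every $I$ with $|I|=2$.
\end{defi}

Clearly, thickness passes to closed connected subgroups.

\subsection{Flag manifolds}

We collect here the known facts that we need. Put
$X_I=G/L_I=G^\bbc/P_I$ and $X=X_\emptyset$. The fibres of $X\to X_I$ are
called \emph{$I$-residues}.

The algebra of representative functions on $S$ is the algebra of regular
functions on $S^\bbc=G^\bbc/K^\bbc$. By the Cartan--Helgason theorem
\cite[Ch.~V, \S4]{He}, it is the sum of pairwise inequivalent
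irreducible modules $E_\lambda$, $\lambda\in\Lambda$. Here we identify
$\ga$ with its dual, and $\Lambda$ is the intersection of $C$ with a
lattice generated by vectors on the edges of $C$. A representative
function has a finite expansion
\begin{equation}\label{fourier}
f(g\exp(a)o)=\sum_{\nu\in\ga}c_\nu(f;g)\,e^{i\langle\nu,a\rangle},
\qquad g\in G,\ a\in\ga.
\end{equation}
If $f\in E_\lambda$, only points $\nu$ of the convex hull of $W\lambda$
occur. By the Borel--Weil theorem, $f\mapsto\hat f=c_\lambda(f;\cdot)$
identifies $E_\lambda$ with the space of holomorphic sections of a line
bundle $\mathcal L_\lambda$ on $X$. Sections are regarded as functions
on $G$ with $s(g\exp(a)k)=e^{i\langle\lambda,a\rangle}s(g)$ for
$k\in K_0$. If $\lambda\in C_I$, then $\mathcal L_\lambda$ comes from an
ample bundle on $X_I$.

Let $a\in C$. We say that $b\in X$ is \emph{$a$-stable} if $U^\bbc b$
contains a point $gL$, $g\in G$, such that $\Ad(g)a$ is free.
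Equivalently, the Kempf--Ness function of $b$ on $U^\bbc/U$, which is
convex and depends linearly on $a$, is proper. The following facts are
standard \cite{Ki,MFK}.
\begin{enumerate}
\item[(S1)] For fixed $a$, the $a$-stable points form a Zariski open
set. For fixed $b$, the set of $a$ for which $b$ is $a$-stable is convex
and open in $C$.
\item[(S2)] If $a\in C_\emptyset$, the points $gL$ of a $U^\bbc$-orbit
for which $\Ad(g)a$ is free form at most one $U$-orbit.
\item[(S3)] If $\lambda\in\Lambda\cap C_I$, the $\lambda$-stable points
are those lying over the properly stable points of $X_I$ for
$\mathcal L_\lambda$. The latter have finite stabilizers, and the
invariant sections of the powers of $\mathcal L_\lambda$ define their
geometric quotient.
\end{enumerate}

A big cell of $X$ is a nilpotent group with Lie algebra
$\gn=\bigoplus\gn_\alpha$, graded by the positive restricted roots. The
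$\gn_{\alpha_i}$ generate $\gn$. On the big cell, the $I$-residues are
tangent to the left-invariant distribution given by the subalgebra
generated by the $\gn_{\alpha_i}$, $i\in I$. The left-invariant
distribution $\cd=\bigoplus_i\gn_{\alpha_i}$ extends to a
$G^\bbc$-invariant distribution on $X$.

\begin{teo}[Tanaka \cite{Ta}, Yamaguchi {\cite[\S5]{Ya}}]\label{TY}
The germs at a point of $X$ of holomorphic vector fields which preserve
$\cd$ are exactly those induced by $\gg^\bbc$.
\end{teo}

Indeed, Yamaguchi proves this for the flag manifolds of complex simple
groups, with exceptions that all have at most two crossed nodes, while
$X$ has at least $r$. The criterion is that $H^1(\gn,\gg^\bbc)$ vanish
in non-negative degrees. When $S$ is a group, $\gg^\bbc=\gh_1\oplus\gh_2$
and $\gn=\gn_1\oplus\gn_2$. The K\"unneth formula then adds only the
terms $H^1(\gn_j)\otimes H^0(\gn_k,\gh_k)$, $j\ne k$, whose degree is
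negative because the gradings have depth greater than one.

\section{The uniqueness of the presentation}

In this section we prove our main result. Objects attached to a second
pair $(S',U')$ are marked with a prime.

\begin{teo}\label{main}
Let $S$ and $S'$ be simply connected irreducible compact symmetric
spaces of rank at least three. Let $U$ and $U'$ be compact connected
groups of isometries of $S$ and $S'$ whose actions are thick. Then every
isometry $\varphi:S/U\to S'/U'$ is induced by an isometry
$\tilde\varphi:S\to S'$ such that
$\tilde\varphi\,U\tilde\varphi^{-1}=U'$.
\end{teo}

Note that no relation between the dimensions, or the ranks, of $S$ and
$S'$ is assumed. By Proposition~\ref{criterion} below, the theorem
applies to all quotients by tori.

We need some notation and four lemmas, in which the hypotheses of the
theorem are in force. Put $A=\bigoplus E_\lambda^U$, regarded as an
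algebra of functions on $M$. It separates points. Let $R_\lambda$ be the
space of $U$-invariant sections of $\mathcal L_\lambda$, and let
$R=\bigoplus R_\lambda$. Consider the sets
$$\cy=\{(g,a)\in G\times\ga:\Ad(g)a\text{ is free}\},\qquad
\cy^+=\cy\cap(G\times C_\emptyset).$$
The normalizer $N_K(\ga)$ acts on $\cy$ by
$(g,a)\cdot n=(gn,\Ad(n)^{-1}a)$.

\begin{lema}\label{Y}
The set $\cy$ is an analytic manifold, and the following hold.
\begin{enumerate}
\item If $|I|\le2$, there are $\lambda$-stable points for some
$\lambda\in\Lambda\cap C_I$. The $\lambda$ with $R_\lambda\ne0$ are
Zariski dense in $\ga$.
\item The set $\cy^+$ is non-empty and lies in one connected component
$\cy_0$ of $\cy$. This component is $N_K(\ga)$-invariant, and for each
$i$ it contains a set $gL_{\{i\}}\times\{a\}$ with $a\in C_{\{i\}}$.
\item A non-zero $s\in R_\lambda$ does not vanish identically on any
open subset of $\cy_0$.
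\end{enumerate}
\end{lema}

\begin{proof}
If $x$ is free, then $[\gg,x]$ projects onto $\gu$. Hence $\cy$ is a
manifold and $\cy\to\ga$ is a submersion. Its image is an open cone
which meets the faces of codimension two, and so all faces of
codimension at most two. With (S3), this gives (1).

By (S1), the set of pairs $(b,a)\in X\times C_\emptyset$ such that $b$
is $a$-stable is connected. It is the image of $U^\bbc\times\cy^+/L$
under the action map. This map is a submersion, because the directions
$i\gu$ are complementary to a regular level of the moment map. By (S2),
different components of $\cy^+/L$ have disjoint images. So $\cy^+$ is
connected. Moreover, the $U^\bbc$-orbits of the points $gL$ with
$(g,a)\in\cy^+$ fill an open subset of $X$, and (3) follows by
analyticity.

Let $(g,a)\in\cy$ with $a\in C_{\{i\}}$. This point is in the closure of
$\cy^+$, so the connected subset $gL_{\{i\}}\times\{a\}$ of $\cy$ lies
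in $\cy_0$. Thus $N_K(\ga)\cap L_{\{i\}}$ preserves $\cy_0$, and these
groups generate $N_K(\ga)$.
\end{proof}

For $f\in A$, let $\Fr(f)$ be the finite set of $\nu$ such that
$c_\nu(f;g)$ does not vanish identically on $\cy_0$. By
Lemma~\ref{Y}(2) and \eqref{fourier}, it is $W$-invariant.

Let $\ch\subset TS$ be the set of horizontal vectors, and let $\ch_0$
consist of those based on principal orbits. Then $\ch_0/U=TM_0$, where
the principal stratum $M_0$ is a connected analytic Riemannian manifold.
The set $\ch_0$ is dense in $\ch$, and its complement is a finite union
of submanifolds of smaller dimension \cite[\S4]{LT}. The vectors whose
transvection is regular and free form a non-empty open subset of $\ch$.
By analyticity, they are dense in $\ch_0$. A principal isotropy group
fixes the horizontal space, and therefore it is finite.

The isometry $\varphi$ maps $M_0$ onto $M_0'$, since these are the
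points with Euclidean tangent cone, and it is analytic there. It also
preserves the class of projections of horizontal geodesics, because this
class is defined by the metric alone (see the discussion of
quotient-geodesics in \cite{GL16}, based on \cite[\S4]{LT}).

\begin{lema}\label{algebra}
We have $\varphi^*A'=A$.
\end{lema}

\begin{proof}
Identify $TS$ with $S^\bbc$ by $v\mapsto\gamma_v(i)$, where $\gamma_v$
is the complexified geodesic. Then $\rho(v)=|v|^2$ is a strictly
plurisubharmonic exhaustion \cite{Sz}, and $\ch$ is the zero level of
the associated moment map of $U$. Let $\ch_1\supset\ch_0$ be the
manifold of horizontal vectors with finite isotropy. By the Kempf--Ness
theorem \cite{HH}, the map $(\xi,v)\mapsto\exp(i\xi)v$ is an analytic
diffeomorphism from $\gu\times\ch_1$ onto the Zariski open set
$O\subset S^\bbc$ of points with closed $U^\bbc$-orbit and finite
isotropy. Moreover, $\rho(\exp(i\xi)v)\ge\rho(v)$.

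Let $f'\in A'$ and $f=f'\circ\varphi\circ\pi$. For each $v\in\ch$ there
is $v'\in\ch'$, with $|v'|=|v|$, such that
$\varphi\pi\gamma_v=\pi'\gamma_{v'}$. Hence $f\circ\gamma_v$ is a
trigonometric polynomial. Let $\tilde f(v)=f'(\gamma_{v'}(i))$ be its
value at $i$, and extend $\tilde f$ to $O$ by
$\tilde f(\exp(i\xi)v)=\tilde f(v)$. This function is continuous, as one
sees by passing to convergent subsequences of the vectors $v'$. By
\eqref{fourier} it satisfies $|\tilde f|\le c\,e^{c\sqrt\rho}$ for some
constant $c$.

On the connected open set $O_0=\exp(i\gu)\ch_0$ the function $\tilde f$
is real analytic. Near a principal point of $S$ it agrees with the
holomorphic extension of $f$, since that extension is annihilated by
$\gu^\bbc$. So $\tilde f$ is holomorphic on $O_0$. The set
$O\setminus O_0$ is stratified by real submanifolds of positive
codimension. Being continuous, $\tilde f$ is holomorphic across the
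hypersurfaces by Morera's theorem, and then across the strata of
codimension at least two by \cite{Shi}. It extends to $S^\bbc$ by
Riemann's theorem. Our bound says that it has polynomial growth on this
affine variety, so it is regular. Thus $f\in A$. The other inclusion
follows by symmetry.
\end{proof}

Choose a small connected open set $\Omega\subset TM_0$ with analytic
maps $v\mapsto(g_v,a_v)\in\cy^+$ and $v\mapsto(g'_v,a'_v)\in\cy'^+$,
such that $\pi(g_v\exp(ta_v)o)$ has initial velocity $v$ and
\begin{equation}\label{geod}
\varphi\pi(g_v\exp(ta_v)o)=\pi'(g'_v\exp(ta'_v)o')
\end{equation}
for small $t$. The points $(ug_vk,a_v)$, with $u\in U$, $k\in K_0$ and
$v\in\Omega$, form an open subset of $\cy_0$. So $\nu\in\Fr(f)$ if and
only if $c_\nu(f;g_v)\not\equiv0$ on $\Omega$.

\begin{lema}\label{graded}
There are a linear isometry $B:\ga\to\ga'$, with $BC=C'$, and an
isomorphism of algebras $\Phi:R'\to R$, with
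$\Phi(R'_{B\lambda})=R_\lambda$, such that
$$a'_v=Ba_v,\qquad \Phi(s')(g_v)=s'(g'_v)$$
for all $v\in\Omega$ and all $s'\in R'_{B\lambda}$.
\end{lema}

\begin{proof}
Let $f'\in A'$ and $f=\varphi^*f'\in A$. By \eqref{geod},
$$\sum_{\nu\in\Fr(f)}c_\nu(f;g_v)\,e^{it\langle\nu,a_v\rangle}
=\sum_{\nu'\in\Fr(f')}c_{\nu'}(f';g'_v)\,e^{it\langle\nu',a'_v\rangle}.$$
Finitely many distinct analytic functions on $\Omega$ take distinct
values at a generic point. Hence both sides involve the same frequency
functions $\langle\nu,a_v\rangle=\langle\nu',a'_v\rangle$, with the same
coefficients. By Lemma~\ref{Y}, the sets $\Fr(f)$ span $\ga$ as $f$
varies, and likewise for $\ga'$. Since $a_v$ and $a'_v$ range over open
sets, $a'_v=Ba_v$ for a linear isomorphism $B$. It is an isometry
because $|a_v|=|a'_v|$, and $\Fr(f')=B\Fr(f)$.

Now take $f'\ne0$ in $(E'_{\lambda'})^{U'}$ and put
$\lambda=B^{-1}\lambda'$. Fix $v\in\Omega$. Since $a_v'$ is regular,
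$\lambda$ is the only point of $\Fr(f)$ at which
$\langle\cdot,a_v\rangle$ is maximal. Write $f=\sum f_\mu$ with
$f_\mu\in E_\mu^U$, and choose a non-zero component for which
$\langle\mu,a_v\rangle$ is maximal. Then $c_\mu(f;\cdot)=\hat f_\mu$. So
$\mu\in\Fr(f)$, by Lemma~\ref{Y}(3), and $\mu$ is a maximum point of
$\langle\cdot,a_v\rangle$ on $\Fr(f)$. Therefore $\mu=\lambda$, and
$\hat f_\lambda(g_v)=\hat f'(g'_v)$ on all of $\Omega$. We define
$\Phi(\hat f')=\hat f_\lambda$. By Lemma~\ref{Y}(3), this identity on
$\Omega$ characterizes $\Phi$. Hence $\Phi$ is multiplicative, and it is
bijective by symmetry.

Let $w\in W$. The vector $Bw\lambda$ belongs to $\Fr(f')$ and has the
norm of $\lambda'$, so it lies in $W'\lambda'$. This holds for a Zariski
dense set of $\lambda'$, and therefore $BwB^{-1}\in W'$. By symmetry,
$BWB^{-1}=W'$. Thus $B$ maps chambers to chambers, and $a'_v=Ba_v$ gives
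$BC=C'$.
\end{proof}

In particular $r=r'$, and we number the roots so that $BC_I=C'_I$. Let
$|I|\le2$. By Lemma~\ref{Y}(1) and (S3), the quotients $s_1/s_2$, with
$s_1,s_2\in R_\lambda$ and $\lambda\in\overline{C_I}$, form the field
$\bbc(X_I)^U$. Choose a smooth variety $N_I$ with this function field,
and put $N=N_\emptyset$. Since $\Phi$ identifies $\bbc(X'_I)^{U'}$ with
$\bbc(X_I)^U$, we obtain dominant rational maps
$$q:X\dashrightarrow N,\qquad q':X'\dashrightarrow N,$$
whose general fibres are the orbits of $U^\bbc$ and $U'^\bbc$. The
stabilizer of a general point of $X_I$ is finite. So, at a general point
of $X$, no non-zero vector is tangent to both the orbit and the
$I$-residue. Counting dimensions, we get the following.
\begin{enumerate}
\item[$(*)$] \emph{Let $|I|\le2$. Near a general point, $q$ maps each
$I$-residue locally biholomorphically to a fibre of
$N\dashrightarrow N_I$. The same holds for $q'$.}
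\end{enumerate}

\begin{lema}\label{lift}
There is an isomorphism $F:\gg^\bbc\to\gg'^\bbc$, with
$F(\gu^\bbc)=\gu'^\bbc$, which induces an isomorphism $F:X\to X'$ such
that $q'\circ F=q$. It maps $\{i\}$-residues to $\{i\}$-residues for
every $i$.
\end{lema}

\begin{proof}
Take general points $b\in X$ and $b'\in X'$ with $q(b)=q'(b')$. Let $Q$
be a small neighbourhood of $(b,b')$ in the manifold
$\{(y,y'):q(y)=q'(y')\}$. For $|I|\le2$, intersect $Q$ with the products
of an $I$-residue of $X$ and an $I$-residue of $X'$. By $(*)$, this
defines a foliation $\cf_I$ of $Q$, whose leaves project locally
biholomorphically to the $I$-residues on either side.

Work in a big cell containing $b$, and regard $\gn$ as its algebra of
left-invariant fields. Each $Z\in\gn_{\alpha_i}$ has a unique lift
$Z^\sharp$ to $Q$ which is tangent to $\cf_{\{i\}}$. The lifts of
$\gn_{\alpha_i}$ and $\gn_{\alpha_j}$ are tangent to $\cf_{\{i,j\}}$. So
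they satisfy all the Lie relations which hold between $\gn_{\alpha_i}$
and $\gn_{\alpha_j}$ in $\gn$.

These relations define $\gn$. In fact, a minimal graded space of
relations is isomorphic to $H_2(\gn)$. By Kostant's theorem \cite{Ko},
each irreducible summand of $H_2(\gn)$ under the Levi factor has a
weight which is a combination of two simple roots of $\gg^\bbc$. Now
$\ga$ is central in the Levi factor, and a simple root restricts to zero
or to some $\alpha_i$. So the degree of a minimal relation involves at
most two of the $\alpha_i$.

Hence $Z\mapsto Z^\sharp$ extends to a homomorphism on $\gn$. Its image
spans an integrable distribution $\ce$ on $Q$, which projects
isomorphically to $TX$. This is the smallest integrable distribution
which contains all the $T\cf_{\{i\}}$. That description is symmetric in
$X$ and $X'$, so $\ce$ also projects isomorphically to $TX'$. The leaf
through $(b,b')$ is therefore the graph of a local biholomorphism $F$.
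It satisfies $q'F=q$, and it maps the tangent distribution $T_i$ of the
$\{i\}$-residues to $T_i'$.

We claim that $F$ maps $\cd$ to $\cd'$. We have
$T_i=\gn_{\alpha_i}+\gn_{2\alpha_i}$. For $j\ne i$, let $T_{ij}$ be the
set of $Z\in T_i$ such that
$$[Y_1,[Y_2,Z]]\in T_i+T_j+[T_i,T_j]\qquad\text{for all }Y_1,Y_2\in T_j.$$
This condition is tensorial, so $F$ maps $T_{ij}$ to $T'_{ij}$, and we
can compute in $\gn$. Write $\alpha=\alpha_i$ and $\beta=\alpha_j$. If
they are orthogonal, then $T_{ij}=T_i$. Otherwise there are three cases,
in which we use an $\mathfrak{sl}_2$-triple for $\beta$ or $2\beta$.
\begin{enumerate}
\item Neither $2\alpha$ nor $2\beta$ is a root. Then $T_{ij}=0$ if
$\alpha+2\beta$ is a root, and $T_{ij}=T_i$ if it is not.
\item $2\beta$ is a root. The brackets lie in
$\gn_{\alpha+2\beta}=[\gn_{2\beta},\gn_\alpha]$, so $T_{ij}=T_i$.
\item $2\alpha$ is a root. Then $2\alpha+2\beta$ is a root and
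$\alpha+2\beta$ is not, so $T_{ij}=\gn_\alpha$.
\end{enumerate}
Thus $\gn_{\alpha_i}$ is the proper non-zero $T_{ij}$ if there is one,
and is $T_i$ otherwise. This proves the claim. By Theorem~\ref{TY}, $F$
induces an isomorphism $\gg^\bbc\to\gg'^\bbc$ which matches the isotropy
algebras of $b$ and $b'$. So $F$ extends to all of $X$.

It remains to see that $F(\gu^\bbc)=\gu'^\bbc$. It suffices to show that
any $\xi\in\gg^\bbc$ tangent to the fibres of $q$ lies in $\gu^\bbc$.
After subtracting an element of $\gu^\bbc$, we may assume that $\xi$
vanishes at $b$. Then $\xi$ is tangent to each $\{i\}$-residue through
$b$, and by $(*)$ it vanishes on it. We repeat the argument at nearby
points of these residues. Since the $T_i$ are bracket generating, $\xi$
vanishes on an open set, and so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first obtain from $F$ an isometry $S\to S'$. Let $\sigma$ and
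$\sigma'$ be the conjugations defining $\gg$ and $\gg'$. By the polar
decomposition, $F=F_0\exp(i\ad\xi)$, where $\xi\in\gg$ and
$F_0(\gg)=\gg'$. The positive operator
$\exp(2i\ad\xi)=\sigma F^{-1}\sigma'F$ preserves $\gu^\bbc$. Hence $\xi$
normalizes $\gu$, and $F_0(\gu)=\gu'$.

The black nodes of the Satake diagram of $S$ are the nodes of the Levi
factor of $P_\emptyset$. Passing to $P_{\{i\}}$ adds the white nodes
which restrict to $\alpha_i$, that is, one node or two nodes joined by
an arrow. So $F_0$ induces an isomorphism of Satake diagrams, and
therefore $F_0(\gk)$ is $G'$-conjugate to $\gk'$ \cite{Hel}. We are free
to move $(o',\ga',C')$ by an element of $G'$. So we may assume that
$F_0(\gk)=\gk'$ and $F_0(C_I)=C'_I$ for all $I$. Then $F_0$ defines a
homothety $\varphi_0:S\to S'$ which conjugates $U$ to $U'$. The spaces
$M$ and $M'$ have the same positive diameter, so $\varphi_0$ is an
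isometry.

We now identify $(S',U')$ with $(S,U)$ by means of $\varphi_0$. Then
$F=\exp(i\ad\xi)$, and $B$ is the identity, because it preserves every
face of $C$. We must lift the isometry $\varphi$ of $M$.

Let us show that $\Phi$ is a scalar on each $R_\lambda\ne0$. The element
$\exp(i\xi)$ acts on $R_\lambda$, by pull-back, as a positive
self-adjoint operator $T$. The equality $qF=q$ says that $\Phi(s)=h\,Ts$
for a rational function $h$ independent of $s$. Multiplication by $h$
preserves the finite-dimensional space $R_\lambda$, so $h$ is constant.
On the other hand, fix $v\in\Omega$. By the proof of Lemma~\ref{graded},
$\varphi^*$ preserves the finite-dimensional sum of the $E_\mu^U$ with
$\langle\mu,a_v\rangle\le\langle\lambda,a_v\rangle$. It is block
triangular there, and its diagonal blocks are given by $\Phi$. Since
$\varphi^*$ preserves the supremum norm, its eigenvalues have modulus
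one. Hence $T$ is a scalar, and so is $\Phi|_{R_\lambda}$. Thus there
are constants $z_\lambda\neq0$ with
\begin{equation}\label{scalar}
s(g'_v)=z_\lambda\,s(g_v),\qquad s\in R_\lambda,\ v\in\Omega.
\end{equation}

The points $g_vL$ and $g'_vL$ are $a_v$-stable. By (S1), both are
$\lambda$-stable for some regular $\lambda\in\Lambda$. By
\eqref{scalar}, (S3) and (S2), they lie in the same $U$-orbit. So
$$g'_v\in Ug_v\exp(c_v)K_0\qquad\text{for some }c_v\in\ga.$$
Choose non-zero sections $s_j\in R_{\lambda_j}$, where
$\lambda_1,\dots,\lambda_r$ is a basis of $\ga$, and shrink $\Omega$ so
that the $s_j(g_v)$ do not vanish. Then
$e^{i\langle\lambda_j,c_v\rangle}=z_{\lambda_j}$, which leaves finitely
many possibilities for $\exp(c_v)$. So there is $z=\exp(c)$, $c\in\ga$,
such that
\begin{equation}\label{translation}
\varphi\pi(go)=\pi(gzo)
\end{equation}
for all $(g,a)$ in a non-empty open subset of $\cy_0$. Composed with a
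function in $A$, both sides are analytic in $g$, by Lemma~\ref{algebra}.
Hence \eqref{translation} holds on all of $\cy_0$.

Fix $i$, and take $gL_{\{i\}}\times\{a\}\subset\cy_0$ as in
Lemma~\ref{Y}(2). For $k\in(K\cap L_{\{i\}})^o$, the curves
$$t\mapsto g\exp(ta)kzo=gkz\exp(ta)o$$
are horizontal geodesics with the same free transvection $x=\Ad(g)a$. By
\eqref{translation}, they all project to $\varphi\pi(g\exp(ta)o)$. By
the slice theorem they differ by elements of $U$. These elements fix
$x$, so there are finitely many of them. Therefore the connected group
$(K\cap L_{\{i\}})^o$ fixes $zo$.

Now $\Ad(z)$ rotates each restricted root space
$\gk_\alpha\oplus\gp_\alpha$ by the angle $\alpha(c)$, and we have just
shown that $e^{2i\alpha_j(c)}=1$ for every $j$. The same then holds for
all roots, so $z$ normalizes $K$. The map $go\mapsto gzo$ is thus an
isometry of $S$ which commutes with $G$. By \eqref{translation}, it
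induces $\varphi$ on an open subset of $M$. The functions in $A$ are
analytic and separate points, so it induces $\varphi$ everywhere.
\end{proof}

We turn to conditions for thickness. If $\xi$ belongs to a subalgebra
$\gh\subset\gg$, let $\|\xi\|_\gh$ be the sum of the absolute values of
the eigenvalues of $\ad\xi$ on $\gh^\bbc$. The comparison of weights
below is in the spirit of Andreev, Vinberg and Elashvili \cite{AVE}.

\begin{prop}\label{criterion}
The action of $U$ is thick if
\begin{equation}\label{ineq}
\|\xi\|_\gg-\|\xi\|_\gl>2\|\xi\|_\gu
\end{equation}
whenever $\gl$ is conjugate to some $\gl_I$ with $|I|=2$ and
$0\ne\xi\in\gu\cap\gl$. In particular, it is thick in each of the
following cases.
\begin{enumerate}
\item $U$ is a torus.
\item $\dim U\le r-6$.
\item $S$ is a simple Lie group, and
$\|\xi\|_\gu<(\frac12-\frac2r)\|\xi\|_\gg$ for all non-zero $\xi\in\gu$.
\end{enumerate}
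\end{prop}

\begin{proof}
Let $|I|=2$. A power of the anticanonical bundle of $X_I$ has the form
$\mathcal L_\lambda$ with $\lambda\in\Lambda\cap C_I$. By (S3), it is
enough to find a properly stable point for it. Suppose there is none.

For a one-parameter subgroup $\beta:\bbc^*\to U^\bbc$ and a fixed point
of $\beta$ in $X_I$, let $w_+$ and $-w_-$ be the sums of the positive
and of the negative tangent weights. By the Hilbert--Mumford criterion,
each $U^\bbc$-orbit meets an attracting Bia\l ynicki-Birula cell with
$w_+\le w_-$, for some non-trivial $\beta$ in the complexification of a
fixed maximal torus of $U$. There are countably many such cells. So one
of them, say $Z$, has a point $y$ at which $\gu^\bbc$ spans the normal
space. Choose $\beta$-weight vectors $\eta_j\in\gu^\bbc$, of weights
$m_j$, which give a basis of this normal space. Their wedge product is a
section of the determinant of the normal bundle of $Z$. Along
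$\beta(t)y$ it has the order of $t^{-\sum m_j-w_-}$, and it must stay
bounded as $t\to0$. If $\xi\in\gu$ generates $\beta$, this gives
$w_-\le-\sum m_j\le\frac12\|\xi\|_\gu$. Let $\gl\ni\xi$ be the isotropy
algebra in $\gg$ of $\lim_{t\to0}\beta(t)y$. Then
$$\|\xi\|_\gg-\|\xi\|_\gl=2(w_++w_-)\le4w_-\le2\|\xi\|_\gu,$$
which contradicts \eqref{ineq}.

In case (1), the inequality \eqref{ineq} holds because $\gl$ contains no
non-zero ideal of $\gg$.

In case (2) we may assume that $U$ is not abelian. Then $r\ge9$, and
$\gg$ is classical. Let $\gl$ be the centralizer of $x$, and take a
Cartan subalgebra containing $x$ and $\xi$. Let $\gamma$ be a root for
which $m=|\gamma(\xi)|$ is maximal. In the simple ideal of $\gamma$, at
least $r-2$ nodes lie outside $\gl$. So the standard coordinates
$e_k(x)$ take at least $r-1$ values in type $A$, and at least $r-3$
non-zero absolute values in the other types. Write
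$\gamma=\epsilon+\epsilon'$ with $\epsilon,\epsilon'\in\{0,\pm e_j\}$,
where $\epsilon$ is the negative term in type $A$. For at least $r-5$
indices $k$, not occurring in $\gamma$, both $\epsilon+e_k$ and
$\epsilon'-e_k$ are roots which do not vanish on $x$. The absolute
values of these two roots at $\xi$ add up to at least $m$. Hence
$$\|\xi\|_\gg-\|\xi\|_\gl\ge2(r-5)m>2m\dim U\ge2\|\xi\|_\gu.$$

In case (3), consider one of the two simple ideals of $\gg$, and let $m$
be the largest value of its roots at $\xi$. At most eight of these roots
belong to $\gl$, so the ideal contributes at most $8m$ to $\|\xi\|_\gl$.
It contributes at least $2rm$ to $\|\xi\|_\gg$, since the tables of root
systems show that the sum of the positive roots minus $r$ times the
highest root has non-negative coefficients. Thus
$\|\xi\|_\gl\le\frac4r\|\xi\|_\gg$, and \eqref{ineq} follows.
\end{proof}

\begin{nota}
Thick groups can be large. Let $\SU(k)\times\SU(k)$ act on $S=\SU(n)$
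through block embeddings. The triangle inequality gives
$\|\xi\|_\gu\le\frac{k-1}{n-1}\|\xi\|_\gg$. So, if $2k\le n-4$, this
group and all its closed connected subgroups are thick. For the largest
such $k$, its dimension is asymptotic to $\frac12\dim S$.
\end{nota}

\begin{nota}\label{sharp}
Some hypothesis on both actions is necessary. Let $U=\SO(n)$ act on
$S=\SU(n)$, $n\ge4$, by right translations. There are free elements of
regular type, and $\|\xi\|_\gu<\frac12\|\xi\|_\gg$ for all non-zero
$\xi\in\gu$. But $S/U$ is also the quotient of the symmetric space
$\SU(n)/\SO(n)$ by the trivial group. Hence the constant
$\frac12-\frac2r$ in Proposition~\ref{criterion} cannot be replaced by
$\frac12$. In rank one, uniqueness fails even for tori, as the Hopf
fibration $S^{2n+1}\to\bbc P^n$ shows. Our proof does not cover rank
two, and we do not classify the exceptions among the actions which are
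not thick.
\end{nota}

\section{The isometry group and the canonical connections}\label{sec:3}

We keep the assumptions on $S$, and we identify $U$ with its image in
$\Iso(S)$. Let $N(U)$ be its normalizer in the full group $\Iso(S)$.

\begin{teo}\label{iso}
If the action of $U$ is thick, then
$$\Iso(S/U)=N(U)/U.$$
In particular, $\Iso(S/U)^o$ is induced by the centralizer of $U$. The
space $S/U$ is homogeneous if and only if $N(U)$ is transitive on $S$.
\end{teo}

\begin{proof}
The map $N(U)\to\Iso(M)$ is onto by Theorem~\ref{main}. Let $h$ be in
its kernel. Choose $(g_0,a_0)\in\cy^+$ such that $p=g_0o$ is principal,
$b=g_0L$ is general, and no non-trivial isometry of $C$ fixes $a_0$.
After multiplying $h$ by an element of $U$, we may assume that it fixes
$p$. Then it fixes the horizontal space at $p$, and hence the regular
geodesic $g_0\exp(ta_0)o$. By the choice of $a_0$, it fixes the flat
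$g_0\exp(\ga)o$ pointwise. So
$$h(g\exp(a)o)=\theta(g)\exp(a)o,\qquad\text{where }
\theta(g)=(hgg_0^{-1}h^{-1})g_0.$$
The automorphism $gL\mapsto\theta(g)L$ of $X$, induced by $\Ad(h)$,
fixes $b$ and preserves each family of residues. Since $h$ acts
trivially on $A$, it also preserves $q$, by \eqref{fourier}. Near
$(b,b)$, its graph is therefore the leaf of the distribution $\ce$ in
the proof of Lemma~\ref{lift}, for $\varphi$ the identity. This leaf is
the diagonal. Hence $\Ad(h)=1$ and, as $h$ has a fixed point, $h=1$.
\end{proof}

Now let $S=H$ be a simply connected compact simple Lie group, and let
$U\subset H\times H$ act freely, so that $M=H/\!/U$ is a biquotient. The
restriction of the $3$-form $\langle[x,y],z\rangle$ to the horizontal
spaces defines a $3$-form $\omega$ on $M$. The two flat Cartan--Schouten
connections of $H$ project to the metric connections with skew-torsion
$$\langle\nabla^\pm_xy,z\rangle=\langle\nabla_xy,z\rangle
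\pm\tfrac12\omega(x,y,z),$$
where $\nabla$ is the Levi-Civita connection of $M$. We call them the
\emph{canonical connections} of the biquotient. When $U$ acts only on
the right, $\nabla^-$ is the canonical connection of the normal
homogeneous space $H/U$.

An isometry between simple Lie groups is a translation composed with an
isomorphism or an anti-isomorphism. So it preserves
$\langle[x,y],z\rangle$ up to sign, and Theorem~\ref{main} yields the
following inhomogeneous counterpart of the uniqueness theorem of
\cite{OR12,OR13}.

\begin{teo}
Let $H/\!/U$ and $H'/\!/U'$ be thick biquotients of simply connected
compact simple Lie groups of rank at least three, with bi-invariant
metrics. Then every isometry between them is induced by an isomorphism
or an anti-isomorphism $H\to H'$ followed by a translation, and this map
conjugates $U$ to $U'$. In particular, the pair $\{\nabla^+,\nabla^-\}$
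depends only on the metric, and not on the thick presentation.
\end{teo}

\begin{nota}
These results complement those of \cite{OR12,OR13} and do not contain
them, since a homogeneous space with large isotropy group is not thick.
For instance, $\operatorname{Spin}(7)/G_2$ is a round sphere, and most
of its isometries do not lift to $\operatorname{Spin}(7)$.
\end{nota}

\end{document}
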